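\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbf R}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Lc}{\mathcal L}

\begin{document}
\title[Counting traveling wave families]{A short proof of the transition in the number of traveling wave families with Coriolis force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Wei, Zhang and Zhu showed that, for the $\beta$-plane equation in a periodic channel, the number of traveling wave families near a shear flow jumps from finite to infinite at explicit values of $\beta$. We give a short proof of their theorem, both for the class $\mathcal K^+$ and for general flows. A Riccati inequality locates the transition. A Gram--Schmidt argument replaces the Hamiltonian index formula and the endpoint analysis, and needs only that $\beta-u''$ keep one sign near the extremal set of the flow $u$. The waves come from one application of the Crandall--Rabinowitz theorem, with no degenerate cases.
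\end{abstract}
\maketitle

\section{Introduction}

We consider an ideal fluid on the $\beta$-plane,
\begin{equation}\label{euler}
\partial_t\vec v+(\vec v\cdot\nabla)\vec v=-\nabla P-\beta yJ\vec v,\qquad
\nabla\cdot\vec v=0,\qquad v_2|_{y=y_1,y_2}=0,
\end{equation}
in the channel $D_T=(\R/T\mathbf Z)\times[y_1,y_2]$, where $J(v_1,v_2)=(-v_2,v_1)$. The vorticity $\omega=\partial_xv_2-\partial_yv_1$ satisfies
\begin{equation}\label{vort}
\partial_t\omega+\vec v\cdot\nabla\omega+\beta v_2=0 .
\end{equation}
Every shear flow $(u(y),0)$ is steady. Traveling waves close to it obstruct inviscid damping, so one would like to know how many there are.

For $\beta=0$, Lin and Zeng \cite{LZ} found non-shear steady states near Couette flow at low regularity and excluded them at high regularity. For $\beta\ne0$ there can be waves whose speed is outside the range of $u$. Lin, Yang and Zhu \cite{LYZ} constructed such waves near the sinus profile, and Lin, Wei, Zhang and Zhu \cite{LWZZ} determined when a shear flow has infinitely many families of them. The bifurcation lemma of \cite{LWZZ} was later used for Couette flow in \cite{WangZZ} and for monotone flows in \cite{CLZ}. We know of no other proof of the counting theorem of \cite{LWZZ}, and our purpose is to give a simpler one. We first recall the definitions.

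\begin{definition}\label{family}
A number $c_0\in\R\setminus\Ran(u)$ is a limiting speed if, for every small $\varepsilon>0$, there is a solution $(u_\varepsilon,v_\varepsilon)(x-c_\varepsilon t,y)$ of \eqref{euler} on $D_T$ with
\[
\|(u_\varepsilon,v_\varepsilon)-(u,0)\|_{H^3(D_T)}\le\varepsilon,\qquad v_\varepsilon\not\equiv0,\qquad c_\varepsilon\notin\Ran(u),
\]
and $c_\varepsilon\to c_0$ as $\varepsilon\to0$. The collections of waves with the same limiting speed form one traveling wave family. We write $\theta$ for the number of families.
\end{definition}

\begin{definition}
A nonconstant $u\in H^4(y_1,y_2)$ belongs to $\mathcal K^+$ if for each $\beta\in\Ran(u'')$ one can write $\beta-u''=K_\beta\,(u-u_\beta)$ with $u_\beta\in\Ran(u)$ and $K_\beta$ positive and bounded on $[y_1,y_2]$.
\end{definition}

The following is \cite[Theorem 1.2]{LWZZ}. The values $\beta_\pm$ are defined in \eqref{beta+} below.

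\begin{theorem}\label{main}
Let $u\in\mathcal K^+$ and $T>0$.
\begin{itemize}
\item[(1)] If $\{u'=0\}\cap\{u=u_{\min}\}\ne\emptyset$, then $0<\beta_+<\infty$, $\theta<\infty$ for $0<\beta\le\beta_+$, and $\theta=\infty$ for $\beta>\beta_+$.
\item[(2)] If $\{u'=0\}\cap\{u=u_{\max}\}\ne\emptyset$, then $-\infty<\beta_-<0$, $\theta<\infty$ for $\beta_-\le\beta<0$, and $\theta=\infty$ for $\beta<\beta_-$.
\item[(3)] If $\{u'=0\}\cap\{u=u_{\min}\}=\emptyset$, then $\theta<\infty$ for all $\beta>0$.
\item[(4)] If $\{u'=0\}\cap\{u=u_{\max}\}=\emptyset$, then $\theta<\infty$ for all $\beta<0$.
\end{itemize}
\end{theorem}

We also prove the version for general flows, \cite[Theorem 2.2]{LWZZ}, under weaker hypotheses. No result of \cite{LWZZ} is used. Besides standard Sobolev and elliptic estimates, we need only basic Sturm--Liouville theory and the Crandall--Rabinowitz theorem.

Section 2 states the general results and describes the method. Section 3 locates the transition, and Section 4 excludes oscillation of the eigenvalues. Section 5 identifies the limiting speeds. The main results are deduced in Section 6 and illustrated in Section 7.

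\medskip\noindent\textbf{Notation.}
Throughout, $u\in H^4(y_1,y_2)\subset C^{3,1/2}([y_1,y_2])$, functions are real valued, and
\[
\alpha=2\pi/T,\qquad Z=\{u=u_{\min}\},\qquad q=\beta-u''.
\]
For $a\in Z$ put
\[
\tau(a)=\begin{cases}
u''(a),&a\in(y_1,y_2),\\
\frac98u''(a),&a\in\{y_1,y_2\},\ u'(a)=0,\\
\infty,&a\in\{y_1,y_2\},\ u'(a)\ne0,
\end{cases}
\]
and define
\begin{equation}\label{beta+}
\beta_+=\beta_+(u)=\inf_{a\in Z}\tau(a)\in[0,\infty],\qquad \beta_-=-\beta_+(-u).
\end{equation}
These are the values of \cite{LWZZ}. There $\beta_+$ is written as $\min\{\frac98\kappa_+,\mu_+\}$, where $\kappa_+$ and $\mu_+$ are the least values of $u''$ at the critical and at the interior points of $Z$, respectively (with $\min\emptyset=\infty$).

The reflection $\vec v\mapsto(-v_1,v_2)(-x,y,t)$ changes $(u,\beta,c)$ into $(-u,-\beta,-c)$. It preserves $\theta$ and $\mathcal K^+$. \emph{We therefore assume from now on that $\beta>0$.} Each statement has a mirror image for $\beta<0$, with $u_{\max}$ and $\beta_-$ in place of $u_{\min}$ and $\beta_+$.

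\section{General shear flows and plan of the proof}

\subsection{Results for general shear flows}
For real $c\notin\Ran(u)$, consider the Rayleigh--Kuo operator
\[
\Lc_c=-\partial_y^2+V_c,\qquad V_c=\frac{u''-\beta}{u-c}=-\frac{q}{u-c},
\]
with Dirichlet conditions at $y_1,y_2$. We use the following standard facts (see \cite[Chapter XI]{Hartman} and \cite[Chapter VII]{Kato}). The eigenvalues $\lambda_1(c)<\lambda_2(c)<\cdots$ are simple and tend to $\infty$. The first is the minimum of the Rayleigh quotient, and the $n$-th eigenfunction has exactly $n$ nodal intervals. Each $\lambda_n$ is $C^1$ in $c$, and if $\phi$ is its $L^2$ normalized eigenfunction, then
\begin{equation}\label{HF}
\lambda_n'(c)=\int(\partial_cV_c)\phi^2\,dy=-\int\frac{q\,\phi^2}{(u-c)^2}\,dy .
\end{equation}
For $m>0$ let
\[
S_m=\{c\in\R\setminus\Ran(u):\ \lambda_n(c)=-m^2\text{ for some }n\}.
\]
This is the set of isolated real eigenvalues of the linearized Euler operator at wave number $m$. We will reprove the following result, \cite[Theorem 2.1]{LWZZ}.

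\begin{theorem}\label{count}
The set of limiting speeds is $\bigcup_{k\ge1}S_{k\alpha}$.
\end{theorem}

As in \cite{WZZ,LWZZ}, we call $u_{\min}$ an \emph{embedding eigenvalue} at wave number $m$ if some nonzero $\psi\in H_0^1$ satisfies
\begin{equation}\label{embed}
\int(\psi'\varphi'+m^2\psi\varphi)\,dy+\mathrm{p.v.}\!\int\frac{(u''-\beta)\psi\varphi}{u-u_{\min}}\,dy=0
\end{equation}
for all $\varphi\in H_0^1$ supported in $(y_1,y_2)\setminus\{a\in Z:u''(a)\ne\beta\}$. Let $M_\beta=-\inf_{c<u_{\min}}\lambda_1(c)$. We consider two conditions.
\begin{itemize}
\item[\textbf{(S)}] For some $\sigma\in\{1,-1\}$, we have $\sigma q\ge0$ on a neighborhood of $Z$ in $[y_1,y_2]$.
\item[\textbf{(E)}] $u_{\min}$ is not an embedding eigenvalue at any wave number $k\alpha$ with $k\ge1$ and $(k\alpha)^2\le M_\beta$.
\end{itemize}

\begin{theorem}\label{general}
Let $u\in H^4(y_1,y_2)$ and $\beta>0$.
\begin{itemize}
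\item[(1)] If $\beta>\beta_+$, then $\theta=\infty$.
\item[(2)] If $\beta\le\beta_+$ and {\bf(S)} holds, then $\theta<\infty$.
\item[(3)] If $\beta<\beta_+$ and {\bf(E)} holds, then $\theta<\infty$.
\end{itemize}
\end{theorem}

For $\beta<\beta_+$, condition {\bf(E)} is the spectral assumption of \cite{LWZZ}. The next corollary and its mirror image therefore contain all four parts of \cite[Theorem 2.2]{LWZZ}.

\begin{corollary}\label{cor}
Suppose that $u''\ne0$ on $\{u'=0\}$.
\begin{itemize}
\item[(1)] If $Z$ contains a critical point, then $0<\beta_+<\infty$, $\theta=\infty$ for $\beta>\beta_+$, and $\theta<\infty$ for each $\beta\in(0,\beta_+)$ at which {\bf(E)} holds.
\item[(2)] Suppose that $Z$ contains no critical point and $u(y_1)\ne u(y_2)$. Put $\beta_i=u''(y_i)$, and suppose that each endpoint $y_i$ satisfies one of the following:
\begin{itemize}
\item[(i)] $u''=\beta_i$ near $y_i$;
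\item[(ii)] $|u''-\beta_i|$ is comparable to a positive power of $|y-y_i|$ near $y_i$;
\item[(iii)] $(-1)^i\beta_iu'(y_i)\ge0$.
\end{itemize}
Then $\theta<\infty$ for all $\beta>0$.
\end{itemize}
\end{corollary}

Theorem \ref{general}(2) gives more. If $Z\subset(y_1,y_2)$ and $\beta<\beta_+$, then $q<0$ on $Z$, so {\bf(E)} can be dropped. It can also be dropped if $Z=\{a\}$ and $\beta\ne u''(a)$.

\subsection{Plan of the proof and sources of the ideas}
We keep the framework of \cite{LWZZ}, which is to count the solutions of $\lambda_n(c)=-(k\alpha)^2$ as $c\to u_{\min}^-$. Three steps are done differently.

\smallskip\noindent\textbf{Step 1. The transition.}
In place of localized energy estimates, we use Jacobi's classical completion of the square \cite[Chapter XI]{Hartman}. One pointwise inequality then yields all the lower bounds, including those at $\beta=\beta_+$. That the factor $\frac98$ comes from Hardy's constant was found in \cite{LWZZ}. Above the transition we need only $\lambda_1$, which we handle by scaling.

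\smallskip\noindent\textbf{Step 2. Oscillation.}
It was observed in \cite{LWZZ} that infinitely many solutions on one curve $\lambda_n$ force both signs of $\lambda_n'$. For $\mathcal K^+$ this was played against the Hamiltonian index formula of \cite{LYZ}. Corollary \ref{cor}(2) needed a separate and long analysis of high derivatives in $c$. Lemma \ref{GS} replaces both arguments. It combines the orthogonality of modes with respect to pseudomomentum \cite{Held} with a Schur basis, used as in Hansmann's eigenvalue estimate \cite{Hansmann}. It is an elementary instance of the behavior of spectral points of type $\pi_\pm$ in Krein spaces \cite{AJT,PT}, although we use none of that theory. Under {\bf(E)} we pass to a weak limit as in \cite{LWZZ}, but the required $H^1$ bound now comes from Step 1 instead of the compactness lemmas of \cite{WZZ}.

\smallskip\noindent\textbf{Step 3. Bifurcation.}
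In \cite{LWZZ} the parameter is $c$, and the flow must be modified when $\lambda_n'(c_0)=0$ or when the zero Fourier mode is resonant. We bifurcate in $\beta$, for which transversality is automatic, and restore $\beta$ by rescaling the amplitude. Leaving the flux free removes the resonance of the zero mode. The semilinear equation and the choice of the highest resonant harmonic are as in \cite{LZ,LWZZ}, and the converse (Lemma \ref{necessary}) shortens the argument of \cite{LWZZ}. Rescaled shear flows were used in \cite{WangZZ} for another purpose, to isolate an embedding eigenvalue.

\section{The transitional value for the Rayleigh--Kuo eigenvalues}

Let $J=[y',y'']$, let $\phi\in C^1(J)$ vanish at both ends, and let $p$ be absolutely continuous. Integration by parts gives
\begin{equation}\label{jacobi}
\int_J(\phi'^2+V\phi^2)\,dy=\int_J(\phi'-p\phi)^2\,dy+\int_J(V-p'-p^2)\phi^2\,dy .
\end{equation}
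This remains valid if $p$ has a simple pole at an end of $J$, since $p\phi^2\to0$ there. For $c>u_{\max}$, the choice $p=u'/(u-c)$ gives $V_c-p'-p^2=\beta/(c-u)>0$. Hence
\begin{equation}\label{left}
S_m\subset(-\infty,u_{\min})\qquad\text{for all }m>0 .
\end{equation}
In Sections 3 and 4 we take $c<u_{\min}$, and all constants are independent of $c$.

\subsection{Lower bounds for $\beta\le\beta_+$}
In this range every critical point in $Z$ has $u''\ge\frac89\beta>0$. So the points of $Z$ are isolated, and $Z$ is finite. Let $d(y)=\operatorname{dist}(y,Z)$.

\begin{lemma}\label{riccati}
Let $\beta\le\beta_+$ and $\gamma=1$, or let $\beta<\beta_+$ and let $\gamma>1$ be close enough to $1$. There are $\delta,C>0$ and, for each $c<u_{\min}$, a function $p$ admissible in \eqref{jacobi} such that $W=\gamma V_c-p'-p^2$ satisfies
\[
W\ge0\ \text{ a.e. on }\{d<\delta\},\qquad W\ge-C\ \text{ a.e. on }[y_1,y_2].
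\]
\end{lemma}

\begin{proof}
We first define $p$ near a point $a\in Z$. Write $z=|y-a|$ and $\kappa=u''(a)$, and recall that $u-c>u-u_{\min}$.

\emph{Case 1: $a$ is an endpoint.} For small $z$ we have
\begin{equation}\label{hardy}
\gamma V_c\ge-\frac1{4z^2}-\frac{C_0}z .
\end{equation}
Indeed, if $u'(a)\ne0$, then $|V_c|\le C/z$. If $u'(a)=0$, then $\gamma(\beta-\kappa)\le\kappa/8$ by the choice of $\gamma$. So $\gamma q\le\kappa/8+Cz$, while $u-c\ge\kappa z^2/2-Cz^3$, and \eqref{hardy} follows. With $M=C_0+1$, take
\[
p=\sgn(y-a)\Big(\frac1{2z}-M\Big),\qquad\text{so that}\qquad -p'-p^2=\frac1{4z^2}+\frac Mz-M^2 .
\]
Then $W\ge z^{-1}-M^2\ge0$ for small $z$.

\emph{Case 2: $a$ is interior.} Now $\kappa\ge\beta$. Put $\nu=u'''(a)/\kappa$. The function $u''-\kappa-\nu u'$ is in $C^{1,1/2}$ and vanishes at $a$ together with its derivative, so it is $O(z^{3/2})$. Since $u-c\ge z^2/C$,
\[
\gamma V_c\ge\gamma\frac{u''-\kappa}{u-c}\ge\gamma\nu\ell'-C_0z^{-1/2},\qquad
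\ell=\ln\frac{u-c}{1+u_{\min}-c}.
\]
The argument of the logarithm lies between $u-u_{\min}$ and $1$, so $|\ell|\le C|\ln z|$ for small $z$. With $M=C_0+1$, take
\[
p=\gamma\nu\ell-2M\sgn(y-a)z^{1/2}.
\]
Then $W\ge z^{-1/2}-C(\ln z)^2\ge0$ for small $z$.

Choose $\delta$ so small that the $2\delta$-neighborhoods of the points of $Z$ are disjoint and these bounds hold on them. Multiply $p$ by a smooth cutoff that equals $1$ on $\{d\le\delta\}$ and is supported in $\{d<2\delta\}$. On $\{d\ge\delta\}$, the functions $V_c$, $p$ and $p'$ are bounded uniformly in $c$.
\end{proof}

\begin{proposition}\label{lower}
Let $\beta\le\beta_+$.
\begin{itemize}
\item[(1)] $M_\beta<\infty$.
\item[(2)] There is $N$ such that $\lambda_n(c)\ge0$ for all $n>N$ and $c<u_{\min}$.
\item[(3)] If $\beta<\beta_+$, the $L^2$ normalized eigenfunctions of $\Lc_c$ with negative eigenvalues are bounded in $H_0^1$, uniformly in $c<u_{\min}$.
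\end{itemize}
\end{proposition}

\begin{proof}
Let $\Lc_c\phi=\lambda_n\phi$ with $\|\phi\|_{L^2}=1$. By \eqref{jacobi} and Lemma \ref{riccati},
\[
\gamma\lambda_n=(\gamma-1)\|\phi'\|_{L^2}^2+\int(\phi'^2+\gamma V_c\phi^2)\,dy\ge(\gamma-1)\|\phi'\|_{L^2}^2-C .
\]
Taking $\gamma=1$ gives (1), and taking $\gamma>1$ gives (3).

For (2), let $\lambda_n<0$ and let $J$ be a nodal interval of $\phi$. Then
\[
\int_J(\phi'^2+V_c\phi^2)\,dy=\lambda_n\int_J\phi^2\,dy<0 .
\]
By \eqref{jacobi} and Lemma \ref{riccati} with $\gamma=1$, the interval $J$ contains a point where $d\ge\delta$. So either $|J|\ge\delta/2$, or $d\ge\delta/2$ throughout $J$. In the second case $V_c\ge-C_1$ on $J$, and Poincar\'e's inequality gives $\pi^2/|J|^2<C_1$. Thus all $n$ nodal intervals are longer than a fixed positive constant, which bounds $n$.
\end{proof}

\subsection{Unboundedness for $\beta>\beta_+$}

\begin{proposition}\label{upper}
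If $\beta>\beta_+$, then $\lambda_1(c)\to-\infty$ as $c\to u_{\min}^-$.
\end{proposition}

\begin{proof}
Choose $a\in Z$ with $\tau(a)<\beta$. Then $u'(a)=0$ and $0\le\kappa:=u''(a)<\beta$. If $a$ is an endpoint, we assume $a=y_1$, the other case being symmetric. For $c=u_{\min}-\varepsilon^2$, Taylor's formula gives
\[
-\varepsilon^2V_c(a+\varepsilon z)\longrightarrow\rho(z)=\frac{\beta-\kappa}{1+\kappa z^2/2}>0\qquad(\varepsilon\to0),
\]
locally uniformly in $z$. It suffices to find a compactly supported Lipschitz function $h$, supported in $(0,\infty)$ if $a=y_1$, such that
\begin{equation}\label{test}
\int h'^2\,dz<\int\rho h^2\,dz .
\end{equation}
Indeed, the Rayleigh quotient of $h((y-a)/\varepsilon)$ is then at most $-C^{-1}\varepsilon^{-2}$ for small $\varepsilon$.

If $a$ is interior, take $h=(1-|z|/R)_+$ with $R$ large. The left side of \eqref{test} is $2/R$, while the right side is positive and increases with $R$.

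If $a=y_1$, then $\beta>\frac98\kappa$, which means that $\lim_{z\to\infty}z^2\rho(z)>\frac14$. Choose $\nu,R>0$ with $z^2\rho>\frac14+\nu^2$ for $z\ge R$. Take $h=z^{1/2}\sin(\nu\ln(z/R))$ on $[R,Re^{\pi/\nu}]$ and $h=0$ elsewhere. On that interval $-h''=(\frac14+\nu^2)z^{-2}h$. Multiplying by $h$ and integrating gives \eqref{test}.
\end{proof}

\section{Excluding oscillation of the eigenvalues}

Fix $m>0$. For $c\in S_m$, let $\phi_c$ be an $L^2$ normalized eigenfunction of $\Lc_c$ with eigenvalue $-m^2$, and set
\[
F_c=\frac{\phi_c}{u-c},\qquad [f,g]=\int q\,fg\,dy .
\]
By \eqref{HF}, $\lambda_n'(c)=-[F_c,F_c]$ whenever $\lambda_n(c)=-m^2$.

\subsection{Under the sign condition}

\begin{lemma}\label{GS}
\begin{itemize}
\item[(1)] Every sequence of distinct points of $S_m$ converges to $u_{\min}$.
\item[(2)] If {\bf(S)} holds, then $\sigma[F_c,F_c]>0$ for all but finitely many $c\in S_m$.
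\end{itemize}
\end{lemma}

\begin{proof}
We work in the Hilbert space $L^2(|q|\,dy)$, with inner product $\langle\cdot,\cdot\rangle$. Let
\[
Kf=(-\partial_y^2+m^2)^{-1}(qf),\qquad Af=uf-Kf,
\]
where the inverse is taken with Dirichlet conditions. Its Green function is bounded and symmetric. Hence $K$ is compact, and $[Af,g]=[f,Ag]$.

The eigenvalue equation reads $(-\partial_y^2+m^2)\phi_c=qF_c$. So $F_c$ is a nonzero element of the space, and $KF_c=\phi_c=(u-c)F_c$. That is, $AF_c=cF_c$. Consequently, for distinct $c_1,c_2,\ldots\in S_m$, the vectors $F_j=F_{c_j}$ are linearly independent, and
\begin{equation}\label{orth}
[F_i,F_j]=0\qquad(i\ne j).
\end{equation}

Apply the Gram--Schmidt process to $F_1,F_2,\ldots$ with respect to $\langle\cdot,\cdot\rangle$, obtaining an orthonormal sequence $e_j$. The vector $(A-c_j)e_j$ lies in the span of $F_1,\ldots,F_{j-1}$, so it is orthogonal to $e_j$. Since $e_j\rightharpoonup0$ and $K$ is compact,
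\begin{equation}\label{conc}
(u_{\min}-c_j)+\int(u-u_{\min})|q|e_j^2\,dy=\langle(u-c_j)e_j,e_j\rangle=\langle Ke_j,e_j\rangle\longrightarrow0 .
\end{equation}
Both terms on the left are nonnegative by \eqref{left}. This proves (1).

If (2) fails, we can choose the $c_j$ with $\sigma[F_j,F_j]\le0$ for all $j$. By \eqref{orth}, this gives $\sigma[e_j,e_j]\le0$ for all $j$. On the other hand, {\bf(S)} gives $\eta>0$ with $\sigma q=|q|$ on $\{u<u_{\min}+\eta\}$. By \eqref{conc},
\[
\sigma[e_j,e_j]\ge1-2\int_{\{u\ge u_{\min}+\eta\}}|q|e_j^2\,dy\longrightarrow1,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{sign}
If $\beta\le\beta_+$ and {\bf(S)} holds, then $S_m$ is finite.
\end{proposition}

\begin{proof}
Otherwise, by Proposition \ref{lower}(2), one function $\lambda_n+m^2$ has infinitely many zeros in $(-\infty,u_{\min})$. By Lemma \ref{GS}(1), they can all be listed as $c_1<c_2<\cdots$. By Lemma \ref{GS}(2), $\sigma\lambda_n'(c_j)<0$ for all large $j$. But the derivative of a $C^1$ function cannot have the same strict sign at two consecutive zeros.
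\end{proof}

\subsection{Under the spectral condition}

\begin{proposition}\label{spectral}
If $\beta<\beta_+$ and $S_m$ is infinite, then $u_{\min}$ is an embedding eigenvalue at wave number $m$.
\end{proposition}

\begin{proof}
Take distinct $c_j\in S_m$. By Lemma \ref{GS}(1), $c_j\to u_{\min}$. By Proposition \ref{lower}(3), a subsequence of $\phi_{c_j}$ converges weakly in $H_0^1$ and uniformly to some $\psi$ with $\|\psi\|_{L^2}=1$. Every interior point of $Z$ has $u''\ge\beta_+>\beta$, so the test functions in \eqref{embed} are supported away from $Z$. On their supports, $V_{c_j}$ converges uniformly to $(u''-\beta)/(u-u_{\min})$. Passing to the limit in the weak form of $\Lc_{c_j}\phi_{c_j}=-m^2\phi_{c_j}$ gives \eqref{embed}.
\end{proof}

\section{Traveling wave families and isolated real eigenvalues}

Theorem \ref{count} is the combination of the two lemmas in this section. We use the following form of \cite[Theorem 1.7]{CR}.

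\smallskip\noindent\textbf{Crandall--Rabinowitz theorem.}
\emph{Let $X,Y$ be Banach spaces, and let $\mathcal F:X\times\R\to Y$ be $C^2$ with $\mathcal F(0,b)=0$ for all $b$. Suppose that $L=\partial_\phi\mathcal F(0,\beta)$ has a one-dimensional kernel spanned by $\phi_*$, that $\Ran L$ has codimension one, and that $\partial_b\partial_\phi\mathcal F(0,\beta)\phi_*\notin\Ran L$. Then $\mathcal F$ has zeros $(\phi_s,b_s)$ with $\phi_s=s\phi_*+o(s)$ in $X$ and $b_s\to\beta$ as $s\to0$.}

\begin{lemma}\label{sufficient}
Every $c_0\in\bigcup_{k\ge1}S_{k\alpha}$ is a limiting speed. The waves can be chosen with $c_\varepsilon=c_0$.
\end{lemma}

\begin{proof}
Since $\Lc_{c_0}$ is bounded below, there is a largest $k$ with $c_0\in S_{k\alpha}$. Put $m=k\alpha$, and let $\phi_*=\phi_{c_0}(y)\cos mx$.

\emph{The equation.} By \eqref{left}, $w=u-c_0$ is positive. Extend it to a positive function in $H^4_{\rm loc}(\R)$ that equals $1$ outside a bounded interval. Then $\Psi(y)=\int_{y_1}^yw$ is a $C^4$ diffeomorphism of $\R$. For $b\in\R$, define $f_b\in C^2(\R)$ by
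\[
f_b(\Psi(y))=by-w'(y),\qquad\text{so that}\qquad f_b'(\Psi)=\frac{b-w''}{w}.
\]
Let $Y$ be the space of functions in $L^2(D_T)$ that are even and $2\pi/m$-periodic in $x$. Let $X$ consist of the $\phi\in Y\cap H^2(D_T)$ with
\[
\phi(\cdot,y_1)=0,\qquad \phi(\cdot,y_2)\text{ constant},\qquad\int_0^T\partial_y\phi(x,y_1)\,dx=0 .
\]
Define
\[
\mathcal F(\phi,b)=-\Delta\phi-f_b(\Psi+\phi)+f_b(\Psi).
\]
This is a $C^2$ map from $X\times\R$ to $Y$, because $H^2(D_T)\subset C^0(D_T)$ and $f_b$ is affine in $b$. Moreover, $\mathcal F(0,b)=0$ and
\[
L=\partial_\phi\mathcal F(0,\beta)=-\Delta+V_{c_0},\qquad\partial_b\partial_\phi\mathcal F(0,\beta)\phi_*=-\phi_*/w .
\]

\emph{Bifurcation.} Split functions into their $x$-average and a remainder of average zero. The operator $L$ respects this splitting. On averages it is $-\partial_y^2+V_{c_0}$ with the \emph{initial} conditions $\phi(y_1)=\phi'(y_1)=0$, and so it is bijective onto $L^2(y_1,y_2)$. On remainders it carries Dirichlet conditions and is self-adjoint with compact resolvent. On the mode $\cos jmx$ it acts as $\Lc_{c_0}+(jm)^2$. By the maximality of $k$ and the simplicity of the eigenvalues,
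\[
\ker L=\R\phi_*,\qquad\Ran L=\Big\{g\in Y:\int_{D_T}g\phi_*=0\Big\}.
\]
Since $\int_{D_T}\phi_*^2/w>0$, the Crandall--Rabinowitz theorem gives zeros $(\phi_s,b_s)$. For small $s\ne0$ we have $\partial_x\phi_s\not\equiv0$.

Composition with a $C^2$ function is continuous on $H^2(D_T)$, because $H^2\subset C^0\cap W^{1,4}$. Hence $\Delta\phi_s=f_{b_s}(\Psi)-f_{b_s}(\Psi+\phi_s)\to0$ in $H^2$. The boundary values of $\phi_s$ are constants that tend to zero, so elliptic regularity gives $\phi_s\to0$ in $H^4(D_T)$.

\emph{Rescaling.} Put $r=\beta/b_s$ and $\psi=r(\Psi+\phi_s)$. The equation $\mathcal F(\phi_s,b_s)=0$ becomes
\[
-\Delta\psi+\beta y=g'(\psi),\qquad\text{where } g'(\xi)=rf_{b_s}(\xi/r).
\]
Let $U=(\partial_y\psi,-\partial_x\psi)$. Then $JU=\nabla\psi$ and $(U\cdot\nabla)U=\frac12\nabla|U|^2-\Delta\psi\,\nabla\psi$. Therefore $\vec v=(c_0,0)+U(x-c_0t,y)$ solves \eqref{euler} with the periodic pressure
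\[
P=-\tfrac12|U|^2-g(\psi)-\tfrac12\beta c_0y^2 .
\]
The wall condition holds because $\psi$ is constant on each wall, and $v_2\not\equiv0$. As $s\to0$ we have $r\to1$, so $(c_0,0)+U\to(c_0+w,0)=(u,0)$ in $H^3(D_T)$. For each $\varepsilon$, a sufficiently small $s\ne0$ gives the required wave.
\end{proof}

\begin{lemma}\label{necessary}
Every limiting speed $c_0$ belongs to $\bigcup_{k\ge1}S_{k\alpha}$.
\end{lemma}

\begin{proof}
Take waves as in Definition \ref{family}, with vorticities $\omega_\varepsilon$. Incompressibility gives $\partial_x\omega_\varepsilon=\Delta v_\varepsilon$. Since $u_\varepsilon-c_\varepsilon\to u-c_0\ne0$ uniformly, for small $\varepsilon$ we can write \eqref{vort} as
\[
\Delta v_\varepsilon=V^\varepsilon v_\varepsilon,\qquad V^\varepsilon=-\frac{\beta+\partial_y\omega_\varepsilon}{u_\varepsilon-c_\varepsilon}\longrightarrow V_{c_0}\quad\text{in }L^2(D_T).
\]
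The functions $v_\varepsilon/\|v_\varepsilon\|_{L^\infty}$ vanish on the walls and have Laplacians bounded in $L^2$. So they are bounded in $H^2$, and a subsequence converges weakly in $H^2$ and uniformly. The limit $v\ne0$ vanishes on the walls and solves $\Delta v=V_{c_0}v$.

The $x$-average of $v_\varepsilon$ is constant in $y$ by incompressibility, and it is zero on the walls. So $v$ has zero $x$-average, and for some $k\ge1$ the coefficient of $\cos k\alpha x$ or $\sin k\alpha x$ in $v$ is nonzero. This coefficient is an eigenfunction of $\Lc_{c_0}$ with eigenvalue $-(k\alpha)^2$.
\end{proof}

\section{Counting the traveling wave families}

\begin{proof}[Proof of Theorem \ref{general}]
By Theorem \ref{count}, $\theta$ is the cardinality of $\bigcup_{k\ge1}S_{k\alpha}$.

Let $\beta>\beta_+$. As $c\to-\infty$ we have $V_c\to0$ uniformly, so $\lambda_1(c)$ is eventually positive. By Proposition \ref{upper} and continuity, for every $k\ge1$ there is $c_k$ with $\lambda_1(c_k)=-(k\alpha)^2$. These points are distinct, which proves (1).

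Let $\beta\le\beta_+$. By \eqref{left}, $S_{k\alpha}$ is empty unless $(k\alpha)^2\le M_\beta$. By Proposition \ref{lower}(1), this leaves finitely many $k$. Each remaining set is finite, by Proposition \ref{sign} in case (2) and by Proposition \ref{spectral} in case (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The critical points are nondegenerate, so $Z$ is finite and $\beta_+>0$. Also, $\beta_+<\infty$ exactly when $Z$ contains a critical point. Part (1) now follows from Theorem \ref{general}(1) and (3).

In part (2), $\beta_+=\infty$ and $Z$ is a single endpoint $y_i$. If $\beta\ne\beta_i$, then {\bf(S)} holds by continuity. If $\beta=\beta_i>0$, then (iii) is impossible, since $(-1)^iu'(y_i)<0$. Under (i), $q=0$ near $y_i$. Under (ii), $q$ has no zero on an interval adjacent to $y_i$. So {\bf(S)} holds in every case, and Theorem \ref{general}(2) applies.
\end{proof}

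\begin{proof}[Proof of Theorem \ref{main}]
By reflection it suffices to prove (1) and (3). As noted in \cite{LWZZ}, the critical points of $u\in\mathcal K^+$ are nondegenerate. Indeed, if $u'(a)=u''(a)=0$, then $0\in\Ran(u'')$, and $u-u_0$ solves $\varphi''+K_0\varphi=0$. Since $K_0(a)>0$, its Cauchy data at $a$ vanish, and $u$ would be constant. As above, it follows that $\beta_+>0$, and that $\beta_+<\infty$ exactly when $Z$ contains a critical point.

By Theorem \ref{general}(1) and (2), it remains to check {\bf(S)} for every $\beta>0$. If $\beta\notin\Ran(u'')$, then $q$ has one sign on $[y_1,y_2]$. Otherwise $q=K_\beta(u-u_\beta)$. If $u_\beta=u_{\min}$, then $q\ge0$ everywhere. If $u_\beta>u_{\min}$, then $q<0$ on the neighborhood $\{u<u_\beta\}$ of $Z$.
\end{proof}

\section{Example: the sinus profile}

Let $u=\frac12(1+\cos\pi y)$ on $[-1,1]$. Then $\beta-u''=\pi^2(u-\frac12+\beta/\pi^2)$, so $u\in\mathcal K^+$. The minimum is attained at the critical endpoints $\pm1$, where $u''=\pi^2/2$. The maximum is attained at the interior point $0$, where $u''=-\pi^2/2$. Thus $\beta_+=\frac9{16}\pi^2$ and $\beta_-=-\frac12\pi^2$. For every period $T$ and every $\beta\ne0$, the number of families is finite if and only if $-\frac12\pi^2\le\beta\le\frac9{16}\pi^2$. The explicit counts for this profile in \cite[Section 7]{LWZZ}, and the finer description there of the individual curves $\lambda_n$, are not needed for the main theorems and are not reproved here.

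\begin{thebibliography}{99}
\bibitem{AJT} T. Ya. Azizov, P. Jonas, C. Trunk, Spectral points of type $\pi_+$ and $\pi_-$ of self-adjoint operators in Krein spaces, J. Funct. Anal., 226 (2005), 114--137.
\bibitem{CLZ} A. Constantin, Z. Lin, H. Zhu, Classification of atmospheric traveling waves at cloud level, arXiv:2512.17627.
\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, Bifurcation from simple eigenvalues, J. Funct. Anal., 8 (1971), 321--340.
\bibitem{Hansmann} M. Hansmann, An eigenvalue estimate and its application to non-selfadjoint Jacobi and Schr\"odinger operators, arXiv:1006.5308.
\bibitem{Hartman} P. Hartman, Ordinary Differential Equations, Wiley, New York, 1964.
\bibitem{Held} I. M. Held, Pseudomomentum and the orthogonality of modes in shear flows, J. Atmos. Sci., 42 (1985), 2280--2288.
\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, second edition, Springer, 1980.
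\bibitem{LWZZ} Z. Lin, D. Wei, Z. Zhang, H. Zhu, The number of traveling wave families in a running water with Coriolis force, arXiv:2009.05733.
\bibitem{LYZ} Z. Lin, J. Yang, H. Zhu, Barotropic instability of shear flows, Stud. Appl. Math., 144 (2020), 289--326.
\bibitem{LZ} Z. Lin, C. Zeng, Inviscid dynamical structures near Couette flow, Arch. Ration. Mech. Anal., 200 (2011), 1075--1097.
\bibitem{PT} F. Philipp, C. Trunk, Spectral points of type $\pi_+$ and type $\pi_-$ of closed operators in indefinite inner product spaces, arXiv:1405.2307.
\bibitem{WangZZ} L. Wang, Z. Zhang, H. Zhu, Dynamics near Couette flow for the $\beta$-plane equation, arXiv:2202.05708.
\bibitem{WZZ} D. Wei, Z. Zhang, H. Zhu, Linear inviscid damping for the $\beta$-plane equation, Comm. Math. Phys., 375 (2020), 127--174.
\end{thebibliography}
\end{document}
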